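# Every natural number is the sum of a triangular number, a square and a pentagonal number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the statement in the title, conjectured by Z.-W. Sun in 2009, with all three indices nonnegative. In all we settle four of Sun's 95 conjectural ternary analogues of Gauss's theorem on triangular numbers, and 28 of the 407 tuples in his later list. A counterexample would force Linnik's 3-adic walk on the integer points of a sphere to coincide with a fixed piecewise isometry of the real sphere. That isometry has too few itineraries to accommodate a class group.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$, let $p_m(x)=(m-2)\binom x2+x$, and put
$$T(x)=p_3(x)=\frac{x(x+1)}2,\qquad P_\pm(x)=\frac{x(3x\pm1)}2 .$$
Thus $P_-=p_5$ gives the pentagonal numbers $0,1,5,12,22,\dots$. A polynomial is *universal over $\mathbb N$* if it represents every $n\in\mathbb N$ with all variables in $\mathbb N$.

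### Previous results

Gauss proved that $p_3+p_3+p_3$ is universal. The universal weighted ternary sums of triangular numbers and squares were classified by Liouville, Sun, Guo–Pan–Sun and Oh–Sun; see [13]. For these sums the signs of the variables do not matter.

When a polygonal number of order at least 5 occurs, nonnegativity is a real restriction. One needs a lattice point on an ellipsoid in a prescribed residue class and in a prescribed region. Sun [12] showed that at most 95 such sums $ap_i+bp_j+cp_k$ are universal over $\mathbb N$, and conjectured that all 95 are [12, Conjectures 1.10 and 1.13]. In [13] he considered
$$\frac{x(ax+b)}2+\frac{y(cy+d)}2+\frac{z(ez+f)}2$$
and conjectured universality over $\mathbb N$ for 407 tuples $(a,b,c,d,e,f)$, which include the 95 sums.

The following was known.

- Many of the 95 sums are universal when the variables range over $\mathbb Z$ [7, 12]. As [13] records, none had been proved universal over $\mathbb N$, and I know of no later proof for any of them.
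- Cao, Guo, Qiu, Feng and Gao [2] settled one of the 407 tuples, $T(x)+P_+(y)+z(5z+1)/2$, by a computer-assisted descent. It is not among the 95 sums.
- Equidistribution on spheres [4] shows that $p_3+p_4+p_5$ represents every sufficiently large integer, but gives no threshold within reach of computation. This sum has been checked for $n<10^{10}$ [8].

### New results

**Theorem 1.** *Every natural number is the sum of a triangular number, a square and a pentagonal number. More precisely, the four sums*
$$T(x)+y^2+P_\pm(z),\qquad T(x)+2T(y)+P_\pm(z)$$
*are universal over $\mathbb N$. In the sums with $P_-$, every $n\ge1$ has a representation with $z\ge1$.*

**Theorem 2.** *The five sums*
$$T(x)+T(y)+P_\pm(z),\qquad 2T(x)+y^2+P_\pm(z),\qquad T(x)+P_+(y)+P_-(z)$$
*are universal over $\mathbb N$.*

In particular, Sun's triples $(p_3,p_4,p_5)$, $(p_3,2p_3,p_5)$, $(p_3,p_3,p_5)$ and $(2p_3,p_4,p_5)$ are universal.

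**Corollary 3.** *The following 28 tuples from Conjecture 1.5 of [13] are universal over $\mathbb N$.*

1. *$(3,b,2,0,1,1)$ and $(3,b,2,2,1,1)$ for $b=-1,1,5$.*
2. *$(3,b,1,d,1,1)$ for $b=-1,1,5,7$ and odd positive $d\le17,7,3,1$ respectively.*
3. *$(3,b,2,2,2,0)$ for $b=-1,1,5,7$.*
4. *$(3,1,3,-1,1,1)$ and $(3,5,3,1,1,1)$.*

By [13, Theorem 1.4], item 2 completes the classification for $(a,c,e)=(3,1,1)$. The other 91 polygonal triples, including $(p_4,p_5,p_6)$, are not settled here.

### External inputs

Theorem 2 uses only the classical theory of quadratic forms. Theorem 1 and parts of Corollary 3 also use the following two results.

**(V)** Each of the 407 tuples represents every $n\le10^6$ over $\mathbb N$ [13, Appendix].

**(Z)** If $\chi$ is the quadratic character of an imaginary quadratic field, then $L(s,\chi)\neq0$ for real $s$ with $7/8<s<1$.

Statement (Z) is a special case of the zero-free half-plane $\operatorname{Re}s>7/8$ for all Dirichlet $L$-functions [11, Theorem 1.1]. It also follows from the Alpöge–Claude proof of the Riemann hypothesis for Dirichlet $L$-functions, presented in [1]. These are 2026 preprints with reported Lean formalizations. I use (Z) as a cited result, and only in Lemma 8.

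Unlike the method of Ono and Soundararajan [10], the proof needs no hypothesis on $L$-functions of modular forms. Apart from (V), its numerical steps can be checked on a pocket calculator.

### Method

The walk in §3 is Linnik's, at the prime 3, and Lemma 5 is an explicit form of his shadowing principle; see [5]. The new observation is that, for a counterexample, the *real* position of a point determines its next *3-adic* step. The walk then becomes a polygon exchange on the sphere, and such maps are expected to have few itineraries (compare [6]).

We prove a sufficient explicit bound directly. It shows that a sphere $x^2+y^2+z^2=M$ arising from a counterexample has $O(M^{0.32})$ integer points. Hecke's class number argument gives $\gg M^{7/16}$ points. The constants are good enough that the two bounds conflict for every $n>10^6$.

## 2. Reduction to three squares

For $M\equiv2$ or $5\pmod{12}$, put
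$$\Omega=\{(x,y,z)\in\mathbb Z^3:\ x^2+y^2+z^2=M,\quad 3\mid x+y+z\}.$$

**Proposition 4.** *Let $M\equiv 2$ or $5\pmod{12}$ and $M>1.2\cdot10^7$. For each $\eta=\pm1$ there is $(x,y,z)\in\Omega$ with $x-y>0$ and $x-y\equiv\eta\pmod 6$.*

*Proof of Theorem 1 from Proposition 4.* For $n\le10^6$, apply (V) to the six tuples in item 1 of Corollary 3, noting that $z(3z+5)/2=P_-(z+1)-1$.

Let $n>10^6$, let $\delta\in\{0,1\}$, and set $M=12n+2+3\delta$. Take $(x,y,z)$ as in Proposition 4 and put
$$u=\frac{x+y+z}3,\qquad Y=x-y,\qquad Z=z-u .$$
Then $Z$ is odd and $u\equiv M\equiv\delta\pmod2$. Jacobi's identity $2M=Y^2+3Z^2+6u^2$ gives
$$n=\frac{Z^2-1}8+\frac{u^2-\delta}4+\frac{Y^2-1}{24}.$$
The first term is triangular. The second is a square if $\delta=0$, and twice a triangular number if $\delta=1$. Finally $Y=6k+\eta>0$, so the third term is $k(3k+\eta)/2$ with $k\ge0$, and $k\ge1$ if $\eta=-1$. ∎

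Every representation of $M$ by three squares has exactly one coordinate divisible by 3. It also has exactly one coordinate whose parity differs from that of the other two; call this coordinate *exceptional*.

Exactly half of the representations lie in $\Omega$. Their coordinates are congruent to $0,1,-1$ modulo 3 in some order. Hence they are distinct, and
$$x-y\equiv y-z\not\equiv0\pmod3 .$$
Put
$$C=\{(x,y,z)\in\mathbb R^3:x>y>z\},\qquad S=\Omega\cap C .$$
Gauss's formula says that $M\equiv1,2\pmod4$ has $12H(4M)$ representations by three squares, where $H$ is the Hurwitz class number. Therefore
$$|S|=H(4M).\tag{1}$$

**In §§3–5 we assume that Proposition 4 fails for $M$.** Thus there is $\varepsilon=\pm1$ such that:

$(*)$ Every positive odd difference of two coordinates of a point of $\Omega$ is congruent to $\varepsilon$ modulo 3.

## 3. The walk

We claim that
$$S=\{(x,y,z)\in\Omega:\ y\text{ is exceptional and }x-y\equiv\varepsilon\ (\mathrm{mod}\ 3)\}.\tag{2}$$
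For a point on the right, both $x-y$ and $y-z$ are odd and congruent to $\varepsilon$ modulo 3. By $(*)$ neither can be negative, so the point lies in $S$. Each side of (2) contains exactly one permutation of each point of $\Omega$, so the two sides are equal.

Thus $S$ is defined inside $\Omega$ both by inequalities and by congruences modulo 6.

For $v\in S$, let $i(v)\in\{1,2,3\}$ be the position of the coordinate divisible by 3. We call it the *letter* of $v$. By (2),
$$i(v)=i(w)\ \Longrightarrow\ v\equiv w\pmod6\qquad(v,w\in S).\tag{3}$$

Let $t_i$ change the sign of the $i$-th coordinate, and define two further isometries by
$$\sigma(x,y,z)=(x,y,z)-\tfrac23(x+y+z)(1,1,1),\qquad \iota(x,y,z)=(-z,-y,-x).$$
Both $\sigma$ and $\iota$ preserve $\Omega$ and $C$, and hence $S$. Since $t_{i(v)}v\equiv v\pmod 6$, equation (2) gives $t_{i(v)}v\in S$. We therefore obtain a map
$$F:S\to S,\qquad F(v)=\sigma t_{i(v)}v .$$

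Moreover $v$ lies in $C_{i(v)}$, where $C_i=C\cap t_iC$. Explicitly,
$$C_1=C\cap\{x+y<0\},\quad C_2=C\cap\{y+z<0<x+y\},\quad C_3=C\cap\{y+z>0\}.$$
These cones are disjoint, so the real position of $v$ determines its letter.

The *itinerary* of $v$ is the sequence $i(v),i(Fv),i(F^2v),\dots$. Call 2 the *middle* letter and 1, 3 the *outer* letters. The involution $\iota$ commutes with $F$ and interchanges the outer letters.

## 4. Itineraries separate points

**Lemma 5.** *Let $K\ge2$. Suppose that distinct $v,w\in S$ have the same first $K$ letters. Then $M>6\cdot3^K$. If these letters include both a middle and an outer letter, then $M>46\cdot3^K$.*

*Proof.* We first prove
$$|v-w|^2\ge12\cdot3^K.\tag{4}$$
Let the common letters be $i_0,\dots,i_{K-1}$. Put $q=3^{K-1}$ and
$$U=(3\sigma)t_{i_{K-2}}\cdots(3\sigma)t_{i_0}.$$
This is an integer matrix, and $U/q$ is orthogonal. If $E$ is the all-ones matrix, then $3\sigma\equiv E\pmod3$ and $Et_iE=E$. Hence $U\equiv Et_{i_0}\pmod 3$. So the first row $\xi$ of $U$ has no entry divisible by 3.

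By (3), the vectors $e=(v-w)/6$ and $Ue/q=(F^{K-1}v-F^{K-1}w)/6$ are integral. So is $Uv/q=F^{K-1}v$. Therefore
$$\xi\cdot\xi\equiv\xi\cdot v\equiv\xi\cdot e\equiv0\pmod q .$$
The orthogonal complement of $\xi$ in $(\mathbb Z/q\mathbb Z)^3$ is free of rank 2. The vectors $\xi$ and $v$ are independent modulo 3, so they form a basis of it. Write $e\equiv\alpha\xi+\beta v\pmod q$.

The equation $|v|^2=|v-6e|^2$ says that $v\cdot e=3|e|^2$. Hence $\beta M\equiv3\beta^2M\pmod q$, which forces $\beta\equiv0\pmod q$. Thus $q$ divides $|e|^2$, and (4) follows.

Any two vectors in the same cone $C_i$ have positive inner product. Indeed, on $C_i$ the $i$-th coordinate is the smallest in absolute value, and the other two have fixed signs. So $|v-w|^2<2M$, and (4) gives the first assertion.

For the second assertion, the common letters contain an adjacent pair $(i,2)$ or $(2,i)$ with $i$ outer, say at times $k$ and $k+1$. In the first case apply $t_iF^k$ to $v$ and $w$, and in the second apply $F^{k+1}$. This moves both points, by the same isometry, into $C_i\cap\sigma C_2$. Applying $\iota$ if necessary, we may take $i=3$.

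On $C_3\cap\sigma C_2$ we have
$$x-y>0,\qquad y+z>0,\qquad x+y+4z<0.\tag{5}$$
The cone (5) is spanned by $(1,1,-1)$, $(2,2,-1)$ and $(3,1,-1)$. The cosine of the angle between any two of these is at least $5/\sqrt{33}$. By bilinearity and the triangle inequality, the same holds for any two vectors in the cone. Hence
$$|v-w|^2\le\bigl(2-10/\sqrt{33}\bigr)M<0.26M .$$
Together with (4), this gives $M>46\cdot3^K$. ∎

## 5. There are few itineraries

Call $m\ge2$ a *record* of a real sequence $(c_l)_{l\ge0}$ if $c_m$ is strictly larger than all of $c_{m-2},c_{m-4},\dots$, or strictly smaller than all of them.

Define $\gamma,\varphi\in(0,\pi)$ by $\cos\gamma=-1/3$ and $\cos\varphi=-2/3$. The three-term recurrence for cosines gives the following rounded values.

| $l$ | 0 | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\cos l\gamma$ | 1 | −.778 | .210 | .451 | −.912 | .967 | −.593 | −.045 | .663 | −.986 |
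| $\cos(l\varphi/2)$ | 1 | −.667 | −.111 | .815 | −.975 | .486 | .328 | −.923 | .902 | −.281 |

| $l$ | 1 | 3 | 5 | 7 | 9 | 11 | 13 | 15 | 17 |
|---|---|---|---|---|---|---|---|---|---|
| $\cos l\gamma$ | −.333 | .852 | −.992 | .691 | −.083 | −.562 | .957 | −.927 | .485 |
| $\cos(l\varphi/2)$ | .408 | −.953 | .862 | −.197 | −.600 | .996 | −.729 | −.025 | .762 |

The records $m\le17$ of $(\cos l\gamma)$ are $2,3,5,8,13$. The records $m\le18$ of $(\cos(l\varphi/2))$ are $2,3,5,8,11$. Put
$$\mathcal J=\{1,3,6,11\}\cup\{16,17,\dots\},\qquad \mathcal R=\{2,5,8\}\cup\{16,17,\dots\}.$$

**Lemma 6.** *Every itinerary has the following properties.*

*(a) If an outer letter is followed by $j\ge0$ middle letters and then by another outer letter, then $j\in\{0\}\cup\mathcal J$. The second outer letter is determined by the first and by $j$. If $j=0$, the two are different.*

*(b) If a block of $r\ge1$ outer letters is preceded and followed by a middle letter, then $r\in\mathcal R$.*

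*Proof.* (a) Use the linear coordinates
$$a=x-z,\qquad g=x-2y+z,\qquad f=x+2y+z .$$
Then $C=\{|g|<a\}$. Inside $C$, the cones $C_1,C_2,C_3$ are given by $f<-a$, $|f|<a$ and $f>a$ respectively. Also
$$t_2(a,g,f)=(a,f,g),\qquad \sigma(a,g,f)=(a,g,-f-\tfrac23g).$$

Using $\iota$, we may assume that the first outer letter is 3, at the point $v$. Let $t_3v\in C_3$ have coordinates $(a,u_1,u_0)$, and define
$$u_{k+1}=-\tfrac23u_k-u_{k-1}.$$
Then $F^kv$ has coordinates $(a,u_k,u_{k+1})$ for $1\le k\le j+1$. With $m=j+2$, we obtain
$$u_0>a,\qquad |u_k|<a\quad(0<k<m),\qquad |u_m|>a .$$

The recurrence gives $u_k=\alpha\cos((k-\frac m2)\gamma)+\beta\sin((k-\frac m2)\gamma)$ for some real $\alpha,\beta$. For $l=m-2k$ it follows that
$$u_{m-k}+u_k=2\alpha\cos(l\gamma/2),\qquad u_{m-k}-u_k=2\beta\sin(l\gamma/2).$$
Let $l$ run over the nonnegative integers $m-2,m-4,\dots$.

- If the second outer letter is 3, then $u_m>a$. So $|\alpha\cos(m\gamma/2)|>a>|\alpha\cos(l\gamma/2)|$, and $\cos m\gamma>\cos l\gamma$ for all these $l$.
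- If it is 1, then $u_m<-a$. So $|\beta\sin(m\gamma/2)|>a>|\beta\sin(l\gamma/2)|$, and $\cos m\gamma<\cos l\gamma$ for all these $l$.

Thus $m$ is a record of $(\cos l\gamma)$, and $m$ determines which case occurs. For $m=2$ it is the second case. The tables now give (a).

(b) Let $v_0,\dots,v_{r+1}$ be the successive points, so that $v_0$ and $v_{r+1}$ have letter 2. We may assume that $i(v_1)=3$. By (a), the outer letters alternate.

Put $G=\iota\sigma t_3$ and $w_k=G^{k-1}v_1$ for $k\in\mathbb Z$. Then $w_k=\iota^{k-1}v_k$ for $1\le k\le r+1$. Hence
$$w_1,\dots,w_r\in C_3,\qquad w_{r+1}\in C_2,\qquad w_1\in\sigma C_2 .$$

Explicitly, $G(x,y,z)=(z+2u,\,2u-y,\,2u-x)$ with $u=(x+y-z)/3$. So $G$ transforms the triple $(y-z,\ x-y,\ y+z)$ into
$$\bigl(x-y,\ \ y+z,\ \ \tfrac13(x+y-4z)\bigr).$$
The value of the triple at $w_k$ can therefore be written $(q_k,q_{k+1},q_{k+2})$, where
$$q_{k+3}=q_k+\tfrac13(q_{k+1}-q_{k+2}).$$

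Put $m=r+3$. Then $q_1,\dots,q_{m-1}>0$ and $q_m<0$. If $w_1=(x,y,z)$, the recurrence gives $q_0=(x+y+4z)/3$, which is negative by (5).

The characteristic polynomial of the recurrence is $(X-1)(X^2+\frac43X+1)$. Hence there are real $\kappa,\alpha$ with
$$q_k+q_{m-k}=\kappa+\alpha\cos\bigl((m-2k)\varphi/2\bigr).$$
The left side is negative for $k=0$ and positive for $0<k<m$. So $m\ge4$ is a record of $(\cos(l\varphi/2))$, and the tables give (b). ∎

**Lemma 7.** *If $K\ge12$ and $M\le46\cdot3^K$, then $|S|<9\cdot2^{K/2}$.*

*Proof.* The *type* of a word records only whether each letter is middle or outer.

Consider types of length $k$ in which every maximal run, except possibly the last, has an allowed length: in $\mathcal J$ for a middle run and in $\mathcal R$ for an outer run. Let $A_k$ count those beginning with a middle run, and $B_k$ those beginning with an outer run. Then
$$A_k=1+\sum_{j\in\mathcal J,\ j<k}B_{k-j},\qquad B_k=1+\sum_{r\in\mathcal R,\ r<k}A_{k-r}.$$

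| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $A_k$ | 1 | 2 | 2 | 4 | 5 | 6 | 11 | 13 | 18 | 29 | 34 |
| $B_k$ | 1 | 1 | 2 | 3 | 3 | 6 | 8 | 9 | 17 | 21 | 27 |

We claim that $A_k\le2^{k/2}$ and $B_k\le0.8\cdot2^{k/2}$. For $k\le11$ this is read from the table. For $k\ge12$ it follows by induction, because
$$\sum_{j\in\mathcal J}2^{-j/2}<1.222,\qquad \sum_{r\in\mathcal R}2^{-r/2}<0.753,$$
while $\frac1{64}+0.8\cdot1.222<1$ and $\frac1{64}+0.753<0.8$.

Consider the points of $S$ whose first $K$ letters have nonconstant type. By Lemma 6, deleting the first run leaves a type counted by $A_k$ or $B_k$ for some $k<K$. By Lemma 6(a), the type and the first outer letter determine all $K$ letters. By Lemma 5, these letters determine the point. The number of such points is therefore at most
$$2\sum_{k=1}^{K-1}(A_k+B_k)\le3.6\,\frac{2^{K/2}-\sqrt2}{\sqrt2-1}<8.7\cdot2^{K/2}-12 .$$

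For any other point, the first $K$ letters are $222\dots$, $131\dots$ or $313\dots$. This leaves at most 27 possibilities for the first $K+2$ letters. Since $M<6\cdot3^{K+2}$, Lemma 5 shows that these letters determine the point. In total,
$$|S|<8.7\cdot2^{K/2}+15<9\cdot2^{K/2}.\qquad∎$$

## 6. There are many points

The next lemma is an explicit form of Hecke's classical argument. It exploits the fact that 3 splits and 2 ramifies in $\mathbb Q(\sqrt{-M})$. We do not assume that $M$ is squarefree.

**Lemma 8.** *If $M\equiv2$ or $5\pmod{12}$ and $M>1.2\cdot10^7$, then $H(4M)>\frac12M^{7/16}$.*

*Proof.* Let $Q$ run over the $\mathrm{SL}_2(\mathbb Z)$-classes of positive binary quadratic forms of discriminant $-4M$, primitive or not. Let $w_Q$ be the number of proper automorphisms of $Q$, so that $H(4M)=\sum_Q2/w_Q$. Put
$$Z(s)=\sum_Q\frac1{w_Q}\sum_{v\in\mathbb Z^2\setminus\{0\}}Q(v)^{-s}.$$

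Write $-4M=Df^2$ with $D$ a fundamental discriminant. Let $\chi$ be the character of $\mathbb Q(\sqrt D)$, and let $\nu(a)$ be the number of $b$ modulo $a$ with $b^2\equiv-M\pmod a$. By [14, Proposition 3],
$$Z(s)=\zeta(2s)\sum_{a\ge1}\frac{\nu(a)}{a^s}
=\zeta(s)L(s,\chi)\sum_{d\mid f}\frac{\mu(d)\chi(d)}{d^{s}}\sum_{c\mid f/d}c^{1-2s}.$$

The finite sum on the right is multiplicative in $f$, and each local factor is positive for real $s>0$. By (Z) and the positivity of $L(1,\chi)$, we have $L(7/8,\chi)\ge0$. Since $\zeta(7/8)<0$,
$$Z(7/8)\le0.\tag{6}$$

Put $\lambda=\sqrt M/\pi$ and $\Theta(t)=\sum_{a,m\ge1}\nu(a)e^{-am^2t/\lambda}$. By Poisson summation, the series $\theta_Q(t)=\sum_{v\in\mathbb Z^2}e^{-tQ(v)/\lambda}$ satisfies $\theta_Q(1/t)=t\,\theta_Q(t)$. Splitting the Mellin transform at $t=1$ gives the usual continuation
$$\lambda^s\Gamma(s)Z(s)=\frac{H(4M)}{2s(s-1)}+\int_1^\infty\Theta(t)\,(t^{s-1}+t^{-s})\,dt .$$
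Set $s=7/8$, use (6), and discard the positive term involving $t^{-s}$. This yields
$$\frac{32}7H(4M)\ge\int_1^\infty\Theta(t)\,t^{-1/8}\,dt.\tag{7}$$

We have $\sum_{m\ge1}e^{-cm^2}\le\frac12\sqrt{\pi/c}$ for $c>0$. Writing $\int_1^\infty=\int_0^\infty-\int_0^1$, we get, for each $a$,
$$\int_1^\infty\sum_{m\ge1}e^{-am^2t/\lambda}\,t^{-1/8}\,dt\ \ge\ \Gamma(\tfrac78)\zeta(\tfrac74)\Bigl(\frac\lambda a\Bigr)^{7/8}-\frac43\Bigl(\frac{\pi\lambda}a\Bigr)^{1/2}.$$

All terms of $\Theta$ are nonnegative, so in (7) we may keep only $a=3^j$ and $a=2\cdot3^j$ with $j\ge0$. The function $\nu$ is multiplicative and $\nu(2)=1$. Also $\nu(3^j)=2$ for $j\ge1$, because $-M\equiv1\pmod3$. The sum of $\nu(a)a^{-s}$ over the retained $a$ is thus
$$\Phi(s)=(1+2^{-s})\frac{1+3^{-s}}{1-3^{-s}}.$$
Therefore
$$\frac{32}7H(4M)\ge\Gamma(\tfrac78)\zeta(\tfrac74)\Phi(\tfrac78)\,\pi^{-7/8}M^{7/16}-\tfrac43\Phi(\tfrac12)M^{1/4}.$$

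Numerically,
$$\Gamma(\tfrac78)>1.0896,\quad\zeta(\tfrac74)>1.9622,\quad\Phi(\tfrac78)>3.4587,\quad\pi^{7/8}<2.7228,\quad\Phi(\tfrac12)<6.372 .$$
Hence
$$H(4M)>0.594M^{7/16}-1.86M^{1/4}.$$
Since $M^{3/16}>21$ and $0.594-1.86/21>\frac12$, the lemma follows. ∎

*Proof of Proposition 4.* Suppose that it fails for $M$. Let $K$ be the least integer with $M\le46\cdot3^K$. Since $46\cdot3^{11}<1.2\cdot10^7$, we have $K\ge12$. By (1) and Lemmas 7 and 8,
$$\tfrac12M^{7/16}<9\cdot2^{K/2}.\tag{8}$$

If $K=12$, the left side of (8) exceeds $\frac12(1.2\cdot10^7)^{7/16}>625$, while the right side is $576$.

If $K\ge13$, then $M>46\cdot3^{K-1}$, so the left side exceeds $853\,(3^{7/16})^{K-13}$. The right side is less than $815\,(\sqrt2)^{K-13}$, and $3^{7/16}>\sqrt2$.

Both cases contradict (8). This proves Proposition 4, and with it Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 3

For these sums the walk takes place at the prime 2, and a counterexample forces it to follow a single rotation. The use of an isometry of infinite order on a finite set of representations goes back at least to Oh [9]; see also [7].

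We use the classical reflection
$$\rho(W,X)=\Bigl(\frac{3X-W}2,\ \frac{W+X}2\Bigr),$$
which preserves $W^2+3X^2$ and fixes $(1,1)$. If $W,X$ are odd, $W\equiv X\pmod4$, and $(W',X')=\rho(W,X)$, then
$$W',X'\text{ are odd},\qquad W'\equiv X'\ (\mathrm{mod}\ 4),\qquad W'\equiv W\ (\mathrm{mod}\ 3).\tag{9}$$
Since $\rho$ is an involution with denominator 2, it preserves odd common divisors.

**Lemma 9.** *Every positive $N\equiv7\pmod{24}$ is primitively represented by $W^2+3X^2+3Y^2$ with $W,X,Y$ odd. The same holds for $N\equiv5\pmod{24}$ and the form $W^2+3X^2+Y^2$.*

*Proof.* Both forms are well known to be alone in their genera. So primitive local representations give a primitive representation over $\mathbb Z$ [3, Chapter 9, §5].

For $p\ge5$, each form is unimodular and isotropic over $\mathbb Z_p$, and so represents every element primitively. For $p=2,3$, the quotient of $N$ by the value of the form at $(1,1,1)$ is the square of a unit. Hence a primitive representation exists.

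If its coordinates are not all odd, then exactly one is odd. Reduction modulo 4 shows that we may take this one to be $Y$. Then $W^2+3X^2\equiv4\pmod8$, so $W/2$ and $X/2$ have opposite parity. Thus $\rho(W,X)$ has odd entries. ∎

**Proposition 10.** *(a) Let $N\equiv7\pmod{24}$, $N>7$, and $\varepsilon=\pm1$. Then $N=W^2+3X^2+3Y^2$ for some positive odd $W,X,Y$ with $W\equiv\varepsilon\pmod3$ and $W\ge\sqrt{N/31}$.*

*(b) Let $N\equiv5\pmod{24}$ and $N>5$. Then $N=W^2+3X^2+Y^2$ for some positive odd $W,X,Y$ with $W\equiv1$ and $Y\equiv-1\pmod3$.*

*Proof.* (a) Put $\delta=\sqrt{N/31}$. Let $\Sigma$ be the finite set of primitive odd solutions, of any signs, with
$$W\equiv X\equiv Y\pmod4,\qquad W\equiv-\varepsilon\pmod3 .$$
It is nonempty by Lemma 9, and it is symmetric in $X$ and $Y$. It suffices to find a member with $W\le-\delta$ and take absolute values. Suppose instead that $W>-\delta$ throughout $\Sigma$.

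Let $(W,X,Y)\in\Sigma$ and $(W',X')=\rho(W,X)$. By (9), $(W',X',\eta Y)\in\Sigma$ for some sign $\eta$. Applying $\rho$ to the first and third coordinates of these two members gives
$$3Y-W>-2\delta,\qquad 3\eta Y-W'>-2\delta .$$

Suppose that $\eta=-1$. Since $W,W'>-\delta$, these inequalities give $|Y|<\delta$ and $W+W'<4\delta$. So $(W,W')/\delta$ lies in the triangle with vertices $(-1,-1)$, $(5,-1)$ and $(-1,5)$. By convexity, $W^2+WW'+W'^2\le21\delta^2$. Then
$$N=\tfrac43(W^2+WW'+W'^2)+3Y^2<31\delta^2=N,$$
which is impossible. Hence $\eta=1$ always.

Thus $\Sigma$ is stable under the reflection acting by $\rho$ on $(W,X)$, and likewise under the one acting on $(W,Y)$. Their product is a rotation fixing $(1,1,1)$. Its trace is $5/4$, which is not an algebraic integer, so it has infinite order. A vector with a finite orbit must therefore lie on its axis. By primitivity $N=7$, a contradiction.

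(b) Let $\Sigma$ be the nonempty finite set of primitive solutions in positive odd integers. Always $3\nmid WY$. Suppose that $W\equiv Y\pmod3$ throughout $\Sigma$.

Given $(W,X,Y)\in\Sigma$, choose a sign $\eta$ with $\eta X\equiv W\pmod4$, and put $(W',X')=\rho(W,\eta X)$. Then $(|W'|,|X'|,Y)\in\Sigma$, so
$$|W'|\equiv Y\equiv W\equiv W'\pmod3 .$$
Hence $W'>0$, which forces $\eta=1$ and $X'>0$.

So $\Sigma$ is stable under $\rho$ acting on $(W,X)$, and by symmetry under $\rho$ acting on $(Y,X)$. The product is a rotation fixing $(1,1,1)$, with trace $-3/4$. As in (a), this forces $N=5$, a contradiction. ∎

*Proof of Theorem 2.* The case $n=0$ is trivial. For $n\ge1$, apply Proposition 10 with $N=24n+7$ or $N=24n+5$, and use
$$8T(x)+1=(2x+1)^2,\qquad 24P_\pm(z)+1=(6z\pm1)^2 .$$
This treats $T+T+P_\pm$ and $T+P_++P_-$. The remaining two sums follow from Euler's observation that $T(x)+T(y)$ and $2T(x)+y^2$ have the same set of values [13, (1.1)]. ∎

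*Proof of Corollary 3.* Items 1 and 4 follow from Theorem 1 and Proposition 10(b), using $z(3z+5)/2=P_-(z+1)-1$. Item 3 follows from the case $d=1$ of item 2 by Euler's observation.

For item 2, (V) lets us assume that $n>10^6$. Put $N=24n+b^2+3d^2+3$, so that $N\equiv7\pmod{24}$. We need a positive odd solution of $N=W^2+3X^2+3Y^2$ with
$$W\equiv b\pmod3,\qquad W\ge b,\qquad\max(X,Y)\ge d .$$
Proposition 10(a) gives a solution with $W\equiv b\pmod3$ and $W>800$. It is as required unless $X,Y\le15$, in which case $W>4800$.

In that case apply $\rho$ to $(W,\pm X)$ to get $(W',X')$, and then to $(W',\pm Y)$ to get $(W'',Y')$, choosing the signs so that (9) applies. Then $(W'',X',|Y'|)$ is an odd solution with $W''\equiv b\pmod 3$, and
$$W''\ge\frac{W-45}4-\frac{45}2>1000,\qquad X'\ge\frac{W-15}2>2000 .$$
This solution meets all the requirements. ∎
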